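\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Power of $d$ Choices\\ with Simple Tabulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $d$-choice paradigm, $m=O(n)$ balls arrive one at a time. Hash functions
$h_1,\dots,h_d$ offer each ball $d$ out of $n$ bins, and the ball goes to the
emptiest bin on offer.

Aamand, Knudsen and Thorup [ICALP'18] showed that for constant $d\ge2$, simple
tabulation hashing gives an expected maximum load of at most
$\frac{\log\log n}{\log d}+O(1)$, and of at most
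$\frac{\log\log n}{d\log\varphi_d}+O(1)$ under V\"ocking's Always-Go-Left rule.
Their proof combines a study of double cycles of dependent keys, case analyses
of two families of witness trees, and a high probability bound of Dahlgaard et
al.\ [SODA'16].

We prove both results from first principles, without any of these ingredients.
We explore the bins of large degree around the fullest bin, and we stop at the
first cycle, at the first linear dependency, or on reaching $\log n$ keys. One
union bound covers all three outcomes. If none of them occurs, then we have
explored a small tree, and a short induction bounds the load.
\end{abstract}

\section{Introduction}

Consider distributing $m=O(n)$ balls among $n$ bins so that no bin gets too
many. In the \textbf{$d$-choice paradigm} the balls are handled in sequence.
Each has $d$ candidate bins and is put in one that currently holds the fewest
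balls. For fully random candidates, Azar et al.~\cite{Azar} bounded the maximum
load by\footnote{We write $\log$ for the logarithm to base $2$.}
$\frac{\log\log n}{\log d}+O(1)$ with high probability.

V\"ocking~\cite{Voc} split the bins into $d$ groups, drew one candidate from
each, and resolved ties in favour of the group of least index. This
\textbf{Always-Go-Left} rule improves the bound to
$\frac{\log\log n}{d\log\varphi_d}+O(1)$, where $\varphi_d>1$ is the positive
root of $x^d=1+x+\dots+x^{d-1}$.

Both bounds survive in expectation when the candidates are computed by simple
tabulation. Dahlgaard, Knudsen, Rotenberg and Thorup~\cite{Dahl1} proved the
first for $d=2$, and Aamand, Knudsen and Thorup~\cite{AKT} proved both for every
constant $d$. The purpose of this paper is to give a short and self-contained
proof of the theorems of~\cite{AKT}.

\subsection{Simple tabulation hashing}

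In simple tabulation, which goes back to Zobrist~\cite{Zobrist}, a key is a
string $x=(x[0],\dots,x[c-1])$ of $c$ characters from a finite alphabet
$\Sigma$. We fill $c$ tables $T_0,\dots,T_{c-1}$, indexed by $\Sigma$, with
independent uniformly random $r$-bit strings, and put
\[
h(x)=T_0[x[0]]\oplus\dots\oplus T_{c-1}[x[c-1]],
\]
where $\oplus$ is bitwise XOR. The difficulty in analysing $h$ is that as few as
four keys can have dependent hash values. For example, the hash values of
$(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$ always XOR to zero.

\subsection{Main results}

The following setting is fixed for the whole paper. The numbers $c\ge1$, $d\ge2$
and $\lambda\ge1$ are constants, and $O(1)$ terms depend on nothing else. The
$n$ bins form $d$ groups $G_1,\dots,G_d$ of $g=n/d=2^r$ bins each. The balls are
the elements of a fixed set $X\subseteq\Sigma^c$ of $m\le\lambda g$ keys. The
functions $h_1,\dots,h_d$ are independent simple tabulation hash functions, and
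the $j$th \textbf{choice} of a key $x$ is bin number $h_j(x)$ of $G_j$. We
insert the keys by the $d$-choice paradigm and let $L$ be the final maximum
load.

\begin{theorem}[Aamand, Knudsen and Thorup~\cite{AKT}]\label{thm:any}
However ties are broken,
\[
\E L\le\frac{\log\log n}{\log d}+O(1).
\]
\end{theorem}

\begin{theorem}[Aamand, Knudsen and Thorup~\cite{AKT}]\label{thm:left}
If ties are broken by the Always-Go-Left rule, then
\[
\E L\le\frac{\log\log n}{d\log\varphi_d}+O(1).
\]
\end{theorem}

Like the original proof, ours allows the insertion order, and in
Theorem~\ref{thm:any} also the tie-breaking, to be chosen by an adversary who
knows the hash functions.

\subsection{Technical contributions}

The proof in~\cite{AKT} has three parts. The first excludes small subgraphs with
two cycles. It extends the cuckoo hashing theorem of P\u{a}tra\c{s}cu and
Thorup~\cite{Pat} to hypergraphs, and is the main technical result of that
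paper. The second excludes pruned $d$-nomial trees and pruned Fibonacci trees,
by case analyses that rest on two counting lemmas from~\cite{Dahl1}. The third
passes from a probability to an expectation, by invoking the theorem
of~\cite{Dahl1} that $L=O(\log\log n)$ with high probability for two choices.
These results have their own interest, but we neither use nor reprove them.

Instead, call a bin \emph{heavy} if more than $\ell$ keys have it as a choice,
where $\ell$ is a large constant. We look at the graph joining heavy bins to the
keys that choose them, and take three steps.
\begin{enumerate}
\item[(1)] We define a \emph{witness}, a connected configuration of $s$ linearly
independent keys on few bins, and show that one exists with probability at most
$4^{-s}$.
\item[(2)] We show that a bin of large load $L$ either lies in a component that
is a tree with fewer than $\log n$ bins, or yields a witness with $2^s\ge L$.
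\item[(3)] We show that the loads in such a tree obey the bounds of the
theorems.
\end{enumerate}

The expected number of connected configurations of $s$ independent keys on
$O(s/\ell)$ bins is at most $n\varepsilon^s$, where $\varepsilon$ is small when
$\ell$ is large. The factor $n$ is harmless once $s\ge\log n$. It is also
cancelled by a single cycle, or by a single further key in the span of the $s$
keys. So we may stop at the \emph{first} cycle or dependency, and we never have
to understand how the two interact. This removes the double cycles. Moreover,
the probability $4^{-s}$ can be summed against the crude bound $L\le2^s$, which
removes the need for a high probability theorem. Finally, a witness has no
prescribed shape, so the tie-breaking rule matters only in step~(3).

\subsection{Earlier approaches}

Several of our ingredients are borrowed. The analysis of two choices through
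small, nearly acyclic components goes back to Karp, Luby and Meyer auf der
Heide~\cite{KLM}. The closest work is~\cite{Dahl1,AKT}, from which we take two
ideas. One is to keep only vertices of large degree, in order to gain a constant
factor per key. The other is to grow a set of independent keys until a
dependency appears, and to let that dependency save a factor $m$. A union bound
over sets of bins, like the one in step~(1), is used in~\cite{AKT} for subgraphs
of independent keys. Step~(3) is the familiar union-by-rank induction. It is the
counting form of the binomial and Fibonacci tree arguments
in~\cite{Voc,Dahl1,AKT}.

What we add is the notion of a witness, which treats size, cycles and
dependencies together, and the observation that its probability alone controls
the expectation.

\subsection{Structure of the paper}

Section~\ref{sec:prel} sets up notation and states two facts about simple
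tabulation. Section~\ref{sec:prob} carries out step~(1), and
Section~\ref{sec:load} carries out steps (2) and~(3). Both theorems are deduced
in Section~\ref{sec:finish}, and Section~\ref{sec:open} raises two questions.
Appendix~\ref{app:ind} proves the two facts, so that no part of the argument
rests on a citation.

\section{Preliminaries}\label{sec:prel}

We begin with the graphs. Throughout, $\ell\ge2$ is an integer constant whose
value is fixed in Theorem~\ref{thm:witness}.

\begin{definition}
For a set $S\subseteq X$ of keys and a set $W$ of bins, $H[S,W]$ is the
bipartite graph on $S\cup W$ in which each key is joined to those of its choices
that lie in $W$. We write $N(W)$ for the set of keys of $X$ with a choice in
$W$, and $H[W]$ for $H[N(W),W]$. A bin $v$ is \textbf{heavy} if
$|N(\{v\})|>\ell$. The \textbf{heavy graph} is $H[\Omega]$, where $\Omega$ is
the set of all heavy bins.
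\end{definition}

These graphs depend on the hash functions, but not on where the balls end up.
They have no parallel edges, because the choices of a key lie in different
groups. A component of the heavy graph with bin set $W$ is equal to $H[W]$.

Next we turn to dependencies. We identify a key $x$ with the vector over $\Z_2$,
indexed by $\{0,\dots,c-1\}\times\Sigma$, that has ones exactly at the $c$
coordinates $(i,x[i])$. Sums, spans and linear independence of keys refer to
these vectors, and so do not depend on the hash functions. The first fact is due
to Thorup and Zhang~\cite{Zhang}.

\begin{lemma}\label{lem:ind}
If $S\subseteq X$ is linearly independent, then the $d|S|$ values $h_j(x)$, for
$x\in S$ and $1\le j\le d$, are independent and uniformly distributed.
\end{lemma}

The second is a variant of a lemma in~\cite{Dahl1}. We can afford a factor $2^s$
where that lemma has $s^{O(1)}$, and this makes the proof short.

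\begin{lemma}\label{lem:span}
The number of sets $S\subseteq X$ of size $s$ whose span contains a key of
$X\setminus S$ is at most $3^c\,2^s\,m^{s-1}/s!$.
\end{lemma}

\section{Bounding the probability of a witness}\label{sec:prob}

This section contains the only probability estimate in the proof.

\begin{definition}\label{def:witness}
Let $s\ge\ell$. A \textbf{witness of size $s$} is a pair $(S,W)$, where
$S\subseteq X$ is a linearly independent set of $s$ keys and $W$ is a set of at
most $2s/\ell$ bins, such that $H[S,W]$ is connected and at least one of the
following holds.
\begin{itemize}
\item \textbf{W1:} $s\ge\log n$.
\item \textbf{W2:} $H[S,W]$ contains a cycle.
\item \textbf{W3:} The span of $S$ contains a key of $X\setminus S$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:witness}
There is a constant $\ell=\ell(c,d,\lambda)$ such that, for every $s\ge\ell$, a
witness of size $s$ exists with probability at most $4^{-s}$.
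\end{theorem}

\begin{proof}
Fix $s$ and the number $b=|W|$ of bins, so that $1\le b\le2s/\ell\le s$. Put
$A=ed\,2^d$.

Consider a fixed linearly independent set $S$ of $s$ keys. If $H[S,W]$ has at
least $k$ edges, then some $k$ of the $ds$ choices of these keys lie in $W$. For
a fixed $W$, each choice lies in $W$ with probability at most $b/g$, and these
events are independent by Lemma~\ref{lem:ind}. Also
$\binom nb\le(en/b)^b\le(ed)^s(g/b)^b$. Hence the probability that $H[S,W]$ has
at least $k$ edges for some set $W$ of $b$ bins is at most
\begin{equation}\label{eq:edges}
\binom nb\,2^{ds}\left(\frac bg\right)^{k}\le A^s\left(\frac bg\right)^{k-b}.
\end{equation}

A connected graph on $s+b$ vertices has at least $s+b-1$ edges, and at least
$s+b$ if it contains a cycle. We sum~\eqref{eq:edges} over the possible sets
$S$. There are at most $m^s/s!$ of them, and for W3 we use the count of
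Lemma~\ref{lem:span} instead. Put $Q=(A\lambda b)^s/s!$ and recall that
$m/g\le\lambda$. The three kinds of witness then have probabilities at most
\begin{align*}
\text{W1:}&\qquad
\frac{m^s}{s!}\,A^s\left(\frac bg\right)^{s-1}\le\frac gb\,Q\le2^sQ,\\
\text{W2:}&\qquad
\frac{m^s}{s!}\,A^s\left(\frac bg\right)^{s}\le Q,\\
\text{W3:}&\qquad
\frac{3^c2^sm^{s-1}}{s!}\,A^s\left(\frac bg\right)^{s-1}\le3^c2^sQ.
\end{align*}
The first line uses $g\le n\le2^s$, which holds under W1, and the last uses
$\lambda b\ge1$.

The three bounds add up to at most $3^{c+1}2^sQ$. Since $s!\ge(s/e)^s$ and
$b\le2s/\ell$, we have $Q\le(2eA\lambda/\ell)^s$. There are at most $s\le2^s$
values of $b$, so a witness of size $s$ exists with probability at most
\[
3^{c+1}\left(\frac{8eA\lambda}{\ell}\right)^s.
\]
Choose an integer $\ell\ge\max\{64eA\lambda,\,2c+2\}$. For $s\ge\ell$ the bound
is then at most $3^{c+1}8^{-s}\le4^{-s}$.
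\end{proof}

\section{Consequences of a large load}\label{sec:load}

Everything in this section is deterministic. We fix the hash functions and any
run of the $d$-choice paradigm.

\subsection{Finding a witness}

\begin{lemma}\label{lem:explore}
Suppose that a bin $v$ has load $L>2^\ell$. Then $v$ is heavy, and either its
component in the heavy graph is a tree with fewer than $\log n$ bins, or there
is a witness of size $s\ge\log L$.
\end{lemma}

\begin{proof}
Every ball in $v$ has $v$ as a choice, so $|N(\{v\})|\ge L>\ell$ and $v$ is
heavy.

Call a non-empty set $W$ of heavy bins \emph{good} if $H[W]$ is a tree, $N(W)$
is linearly independent, and $|N(W)|<\log n$. Such a tree has $|N(W)|+|W|-1$
edges, and each of its bins has degree at least $\ell+1$. Therefore
\begin{equation}\label{eq:few}
\ell\,|W|\le|N(W)|\qquad\text{for every good set }W.
\end{equation}

List the bins in the component of $v$ as $v_1=v,v_2,\dots,v_t$, in such a way
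that each bin after the first has a common neighbour with an earlier one. Put
$W_i=\{v_1,\dots,v_i\}$ and $W_0=\emptyset$. If $W_t$ is good, then the
component $H[W_t]$ is a tree, and $t<\log n$ by~\eqref{eq:few}.

Otherwise let $b\ge1$ be the least index for which $W_b$ is not good. The set
$N(W_{b-1})$ is linearly independent, so we can extend it to a maximal linearly
independent subset $S$ of $N(W_b)$. Put $s=|S|$. We check that $(S,W_b)$ is the
required witness.
\begin{itemize}
\item \emph{It has enough keys.} The span of $S$ has $2^s$ elements and contains
$N(W_b)$, which includes the $L$ balls in $v$. So $s\ge\log L>\ell$.
\item \emph{It has few bins.} We have $\ell(b-1)\le|N(W_{b-1})|\le s$,
by~\eqref{eq:few} if $b>1$ and trivially if $b=1$. So $b\le s/\ell+1\le2s/\ell$.
\item \emph{It is connected.} If $b=1$, then $H[S,W_b]$ is a star. If $b>1$,
then it contains the tree $H[W_{b-1}]$, the bin $v_b$ is adjacent to a key of
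that tree, and all remaining keys of $S$ are adjacent to $v_b$.
\item \emph{One of W1--W3 holds.} If $S\ne N(W_b)$, then W3 holds by the
maximality of $S$. If $S=N(W_b)$, then $H[W_b]$ is connected and $N(W_b)$ is
linearly independent. As $W_b$ is not good, W1 or W2 must hold.\qedhere
\end{itemize}
\end{proof}

\subsection{The load in a tree}

\begin{lemma}\label{lem:tree}
Let $K$ be a component of the heavy graph that is a tree with $b$ bins. Then
every bin of $K$ has load at most $\ell+\frac{\log b}{\log d}$. Under the
Always-Go-Left rule, every bin of $K$ has load at most
$\ell+1+\frac{\log b}{d\log\varphi_d}$.
\end{lemma}

\begin{proof}
We rebuild $K$ as the insertions take place. We start with its bins as isolated
vertices, and add each key of $K$, with its edges, when that key is inserted.
The \emph{weight} of a bin of $K$ is the number of bins in its current
component. Weights never decrease, and they lie between $1$ and $b$.

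Suppose that a key $x$ is placed in a bin $w$ of $K$ that already holds
$k\ge\ell$ balls. Then every choice of $x$ already holds at least $k$ balls.
Counting $x$ as well, each of these bins is a choice of more than $\ell$ keys.
So all $d$ choices of $x$ are heavy, and hence belong to $K$. Since $K$ has no
cycle, they lie in different components just before $x$ is added. Thus
\begin{equation}\label{eq:merge}
\text{the new weight of $w$ is the sum of the old weights of the $d$ choices of $x$.}
\end{equation}

\paragraph{Arbitrary tie-breaking.}
We claim that, at all times, a bin of $K$ with load $k$ has weight at least
$d^{k-\ell}$. This is trivial for $k\le\ell$. When a load rises from $k\ge\ell$
to $k+1$, all $d$ choices have load at least $k$. By induction
and~\eqref{eq:merge}, the new weight is at least
$d\cdot d^{k-\ell}=d^{k+1-\ell}$. This proves the claim, and $d^{k-\ell}\le b$
gives the first bound.

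\paragraph{Always-Go-Left.}
Give a bin of $G_j$ with load $k$ the \emph{score} $d(k-\ell-1)+j$. The choices
of a key have distinct integer scores, and the rule selects the one of least
score. We claim that, at all times, a bin of $K$ with score $p$ has weight at
least $\varphi_d^{\,p}$. This is trivial for loads $k\le\ell$, where $p\le0$.
When a bin with load $k\ge\ell$ and score $p$ receives a ball, its score becomes
$p+d$. By induction and~\eqref{eq:merge}, its new weight is at least
\[
\varphi_d^{\,p}+\varphi_d^{\,p+1}+\dots+\varphi_d^{\,p+d-1}=\varphi_d^{\,p+d}.
\]
This proves the claim, and $\varphi_d^{\,d(k-\ell-1)}\le b$ gives the second
bound.
\end{proof}

\section{Completing the proofs}\label{sec:finish}

\begin{proof}[Proof of Theorems~\ref{thm:any} and~\ref{thm:left}]
Let $B=\frac{\log\log n}{\log d}$ for Theorem~\ref{thm:any}, and
$B=\frac{\log\log n}{d\log\varphi_d}$ for Theorem~\ref{thm:left}. Take $\ell$
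from Theorem~\ref{thm:witness}, and let $I_s$ be the indicator of the event that
a witness of size $s$ exists.

Apply Lemmas~\ref{lem:explore} and~\ref{lem:tree} to a fullest bin. Either
$L\le2^\ell$, or $L\le B+\ell+1$, or $L\le2^s$ for some $s\ge\ell$ with $I_s=1$.
Since $\ell+1\le2^\ell$, in every case
\[
L\le B+2^\ell+\sum_{s\ge\ell}2^sI_s.
\]
The right-hand side depends only on the hash functions. Taking expectations and
using Theorem~\ref{thm:witness}, we get
\[
\E L\le B+2^\ell+\sum_{s\ge\ell}2^s4^{-s}\le B+2^\ell+1=B+O(1).\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

\textbf{Linear hashing:} Beyond linearity, we used the structure of the keys
only to prove Lemma~\ref{lem:span}, and there the essential point is that $X$
has $O(m^2)$ quadruples with sum zero. Do Theorems~\ref{thm:any}
and~\ref{thm:left} hold for uniformly random linear maps $\Z_2^w\to\Z_2^r$ and
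an arbitrary set of keys? With a single choice, such maps match the expected
maximum load of fully random hashing up to a constant factor~\cite{JKZ}.

\medskip\noindent
\textbf{High probability bounds:} Because we stop at the first cycle or
dependency, our argument does not give polynomially small error probabilities.
Is there an equally short proof of the $O(\log\log n)$ high probability bound
of~\cite{Dahl1}?

\appendix
\section{Dependencies in simple tabulation}\label{app:ind}

\begin{proof}[Proof of Lemma~\ref{lem:ind}]
Fix $j$ and one of the $r$ output bits. The corresponding bits of the table
entries of $h_j$ form a uniformly random vector $\tau$, and that bit of $h_j(x)$
is the inner product $\langle\tau,x\rangle$ over $\Z_2$. Since $S$ is linearly
independent, the linear map $\tau\mapsto(\langle\tau,x\rangle)_{x\in S}$ is
surjective, so its value is uniform. The $dr$ vectors $\tau$ arising in this way
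are independent.
\end{proof}

For Lemma~\ref{lem:span} we need only count quadruples. The following bound is
the fourth moment estimate of Braverman et al.~\cite{Brav} in combinatorial
form; see also~\cite{Pat,Dahl2}.

\begin{lemma}\label{lem:four}
For every vector $z$, at most $3^cm^2$ quadruples $(x_1,x_2,x_3,x_4)\in X^4$
satisfy $x_1\oplus x_2\oplus x_3\oplus x_4=z$.
\end{lemma}

\begin{proof}
Let $\rho(w)$ be the number of pairs in $X^2$ with sum $w$. The number of
quadruples is $\sum_w\rho(w)\rho(w\oplus z)$, which is at most $\sum_w\rho(w)^2$
by the Cauchy--Schwarz inequality. So we may assume that $z=0$.

At each position, the four characters then split into two pairs of equal
characters, according to at least one of the pairings $12|34$, $13|24$ and
$14|23$. Fix a pairing for each position, in one of $3^c$ ways, and consider the
quadruples that obey these pairings. Let $P$ be the set of positions with
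pairing $12|34$. For $\alpha\in\Sigma^P$, let $m_\alpha$ be the number of keys
of $X$ whose restriction to $P$ is $\alpha$.

The keys $x_1,x_2$ have a common restriction $\alpha$ to $P$, and $x_3,x_4$ have
a common restriction $\beta$. Outside $P$, the pairings match the characters of
$x_1,x_2$ with those of $x_3,x_4$. So once $\alpha$ and $\beta$ are given,
either of the pairs $(x_1,x_2)$ and $(x_3,x_4)$ determines the other. The number
of quadruples obeying the pairings is therefore at most
\[
\sum_{\alpha,\beta}\min(m_\alpha,m_\beta)^2
\le\sum_{\alpha,\beta}m_\alpha m_\beta=m^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
We count the orderings $(x_1,\dots,x_s)$ of such sets $S$. For each of them
there are a key $y\in X\setminus S$ and a set $I\subseteq\{1,\dots,s\}$ with
$y=\bigoplus_{i\in I}x_i$. Every key has exactly one character at position $0$,
so $|I|$ is odd. Also $|I|\ne1$, because $y\notin S$. Hence $|I|\ge3$.

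Choose $I$, in at most $2^s$ ways. Then choose $x_i$ for all $i$ other than the
three smallest elements of $I$, in at most $m^{s-3}$ ways. The three remaining
keys and $y$ now have a prescribed sum, so Lemma~\ref{lem:four} leaves at most
$3^cm^2$ possibilities for them. This gives at most $3^c2^sm^{s-1}$ orderings in
total, and each set $S$ accounts for $s!$ of them.
\end{proof}

\end{document}
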